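\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{tw}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\iab}{\int_a^b}
\newcommand{\lab}[1]{L^{#1}(a,b)}
\newcommand{\hab}{H^1(a,b)}
\newcommand{\habo}{H^1_0(a,b)}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\nh}[1]{\|#1\|_{\HH}}

\begin{document}
\title{\bf A short proof of global existence, uniqueness and positivity of the temperature in the minimal 1d thermoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bies and Cie\'slak that the minimal nonlinear system of 1d thermoelasticity has a unique global regular solution with positive temperature, for data of any size. The proof rests on one $L^2$ inequality for subsolutions of the temperature equation, which we use twice. The first use bounds the temperature from below. The second bounds it in $L^2(0,T;L^\infty)$, and this allows a local solution, given by the contraction principle, to be continued. We need no Fisher information, entropy balance, Moser iteration or compactness argument.
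\end{abstract}

\section{Introduction}
This paper concerns the simplest nonlinear model of a heated elastic rod. Given $a<b$, $T>0$ and $\mu\in\mathbb R$, we look for a displacement $u$ and a temperature $\theta$ such that
\begin{equation}\label{eq}
\begin{cases}
u_{tt}-u_{xx}=\mu\theta_x,&\textrm{in }(0,T)\times (a,b),\\
\theta_t-\theta_{xx}=\mu\theta u_{tx},&\textrm{in }(0,T)\times (a,b),\\
u=\theta_x=0,&\textrm{on } (0,T)\times\{a,b\},\\
u(0,\cdot)=u_0,\ u_t(0,\cdot)=v_0,\ \theta(0,\cdot)=\theta_0.
\end{cases}
\end{equation}
The physics behind \eqref{eq} is explained in \cite[Section 2]{BC}. We write $\|\cdot\|_p$ for the norm of $\lab p$. The initial data $U_0=(u_0,v_0,\theta_0)$ lie in the Hilbert space
\[
\HH=\big(H^2(a,b)\cap\habo\big)\times\habo\times\hab,
\]
which we norm by
\[
\nh{(u,v,\theta)}^2=\|u_{xx}\|_2^2+\|v_x\|_2^2+\|\theta_x\|_2^2+\|\theta\|_2^2.
\]
Our notion of solution is that of \cite[Definition 1.2]{BC}, except that the positivity of $\theta_0$ is moved to the statement of the theorem.

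\begin{defi}\label{def}
Let $U_0\in\HH$. A pair $(u,\theta)$ is a solution of \eqref{eq} on $[0,T]$ if:
\begin{itemize}
\item It has the regularity
\begin{align*}
u&\in L^{\infty}(0,T;H^2(a,b))\cap W^{1,\infty}(0,T;\habo)\cap W^{2,\infty}(0,T;\lab2),\\
\theta&\in X:=L^{\infty}(0,T;\hab)\cap H^1(0,T;\lab2).
\end{align*}
\item The first equation of \eqref{eq} holds almost everywhere.
\item For every $\psi\in C^\infty[a,b]$ and almost every $t$,
\begin{equation}\label{weak}
\iab\theta_t\psi\,dx+\iab\theta_x\psi_x\,dx=\mu\iab\theta u_{tx}\psi\,dx.
\end{equation}
\item The triple $U=(u,u_t,\theta)$ is continuous from $[0,T]$ to $\habo\times\lab2\times\lab2$, and $U(0)=U_0$.
\end{itemize}
\end{defi}
Using a countable dense set of test functions, we see that for almost every $t$ the identity \eqref{weak} holds for all $\psi\in\hab$ at once. Let us record the well-known conservation of energy.

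\begin{prop}\label{energy}
Along every solution of \eqref{eq}, the quantity
\[
E=\frac12\|u_t\|_2^2+\frac12\|u_x\|_2^2+\iab\theta\,dx
\]
is constant in time.
\end{prop}
\begin{proof}
The function $E$ is absolutely continuous. Testing the first equation with $u_t$ and taking $\psi=1$ in \eqref{weak}, we find $E'=\mu\iab(\theta u_t)_x\,dx=0$.
\end{proof}

We shall prove the following result, which is \cite[Theorem 1.3]{BC} together with the lower bound from \cite[Section 4.3]{BC}.

\begin{tw}\label{main}
Let $T>0$ and $\mu\in\mathbb R$, and let $U_0\in\HH$ satisfy $\theta_0\geq\tilde\theta$ for some constant $\tilde\theta>0$. Then \eqref{eq} has exactly one solution on $[0,T]$. Moreover, there is $\hat\theta>0$ such that $\theta\geq\hat\theta$ on $[0,T]\times[a,b]$.
\end{tw}

For general systems of 1d thermoelasticity, small data give global smooth solutions \cite{slemrod}, while large data may produce singularities \cite{DH}. Local regular solutions of \eqref{eq} were constructed in \cite{CGM}. Bies and Cie\'slak \cite{BC} proved Theorem \ref{main} by means of an identity for the Fisher information $\iab\theta_x^2/\theta\,dx$ and a functional inequality for its dissipation. They applied these to a half-Galerkin scheme, and then gave separate estimates for $\log\theta$ and for the difference of two solutions. Winkler treated rough data, obtaining weak solutions in \cite{W1} and well-posedness in a class with $\theta\in L^2(0,T;\hab)$ in \cite{W2}.

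The closest work to ours is the recent paper of Bies and Fuest \cite{BF}. It extends Theorem \ref{main} to nonlinear conductivity and thermal stress, with bounds uniform in time. There the temperature of the half-Galerkin approximations is bounded from above by a Moser iteration, and from below by the entropy and the same iteration. Higher-order estimates and a passage to the limit follow. The introduction of \cite{BF} also points out that, once the temperature bounds are known, a Gronwall argument controls the higher derivatives on finite time intervals.

Our proof starts from the observation that much less is needed. The linear part of \eqref{eq} propagates the norm of $\HH$ whenever the heat source is square integrable. The actual source satisfies
\begin{equation}\label{source}
\|\mu\theta u_{tx}\|_2\leq|\mu|\,\|\theta\|_\infty\nh U.
\end{equation}
Hence solutions can be constructed directly by contraction, and they continue as long as $\int_0^t\|\theta\|_\infty^2\,ds$ stays bounded. This integral is controlled by the dissipation in the plain $L^2$ estimate of $\theta$ (Lemma \ref{key}). The same lemma is also a comparison principle. It shows that $\theta\geq e^h$, where $h$ solves a linear heat equation.

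Several ingredients are borrowed. The computation in Lemma \ref{key} moves a derivative off $u_{tx}$ and interpolates against the $L^1$ norm. It is the quadratic case of the testing procedure in \cite[Lemmas 2.3 and 2.4]{BF}, and the same interpolation appears in \cite[Lemma 2.1]{W2}. The function $e^h$ comes from the Cole--Hopf substitution: $h$ solves the equation for $\log\theta$ used in \cite{BC}, with the quadratic term deleted. Contraction followed by continuation is the classical scheme for semilinear equations \cite{segal}. The Fourier argument of Section \ref{sec2} is standard as well; compare \cite[Lemma 3.1]{BC2}. What we add is the reduction described above and the double use of Lemma \ref{key}. No result of these papers is used below. We rely only on Parseval's identity, the embedding $\hab\subset C[a,b]$, the chain rule for Sobolev functions, Gronwall's inequality and Banach's fixed point theorem.

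Section \ref{sec2} deals with the linear problem and Section \ref{sec3} with the a priori estimates, including positivity. Existence is proved in Section \ref{sec4} and uniqueness in Section \ref{sec5}.

\section{Linear problem}\label{sec2}
In this section the heat source is a given function. We consider
\begin{equation}\label{lin}
u_{tt}-u_{xx}=\mu\theta_x,\qquad \theta_t-\theta_{xx}=f,
\end{equation}
with the boundary and initial conditions of \eqref{eq}. Solutions are understood as in Definition \ref{def}, with $f$ in place of $\mu\theta u_{tx}$. We put $\kappa=1+\mu^2$.

\begin{lem}\label{linlem}
For $U_0\in\HH$ and $f\in L^2(0,T;\lab2)$, problem \eqref{lin} has exactly one solution. It satisfies $U\in C([0,T];\HH)$ and
\begin{equation}\label{linest}
\nh{U(t)}^2\leq\nh{U_0}^2+\int_0^t\left(\kappa\nh U^2+2\|f\|_2^2\right)ds,\qquad t\in[0,T].
\end{equation}
\end{lem}
\begin{proof}
Let $k_n=n\pi/(b-a)$. Normalizing $\sin k_n(x-a)$ and $\cos k_n(x-a)$ gives orthonormal bases $(s_n)_{n\geq1}$ and $(c_n)_{n\geq0}$ of $\lab2$; we set $s_0=0$. Write $f=\sum f_nc_n$. If $u=\sum p_ns_n$ (with $p_0=0$) and $\theta=\sum q_nc_n$ solve \eqref{lin}, then testing with $s_n$ and $c_n$ gives
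\begin{equation}\label{ode}
p_n''+k_n^2p_n=-\mu k_nq_n,\qquad q_n'+k_n^2q_n=f_n.
\end{equation}
The initial values are determined by $U_0$, so there is at most one solution.

Conversely, define $p_n$ and $q_n$ by \eqref{ode} with these initial values. Omitting the index, we have
\begin{align*}
\left(k^4p^2+k^2(p')^2\right)'&=-2\mu k^3p'q\leq\mu^2k^2(p')^2+k^4q^2,\\
(k^2q^2)'+(q')^2+k^4q^2&=f^2,\\
(q^2)'&\leq q^2+f^2,
\end{align*}
where the middle line is the square of the second equation in \eqref{ode}. Adding these, we see that $y_n=k_n^4p_n^2+k_n^2(p_n')^2+(1+k_n^2)q_n^2$ satisfies
\begin{equation}\label{mode}
y_n'+(q_n')^2\leq\kappa y_n+2f_n^2.
\end{equation}
By Parseval's identity, $\sum y_n(0)=\nh{U_0}^2$ and $\sum f_n^2=\|f\|_2^2$. Thus \eqref{mode} and Gronwall's inequality give
\[
\sum_n\Big(\sup_{[0,T]}y_n+\int_0^T(q_n')^2\,dt\Big)<\infty.
\]
The terms of the series $U=\sum(p_ns_n,p_n's_n,q_nc_n)$ are orthogonal in $\HH$, with squared norms $y_n$. Hence this series converges in $C([0,T];\HH)$, and the series for $\theta_t$ converges in $L^2(0,T;\lab2)$. The partial sums solve \eqref{lin} with $f$ replaced by its partial sums. Therefore the limit solves \eqref{lin}, and $u_{tt}=u_{xx}+\mu\theta_x\in C([0,T];\lab2)$. Integrating \eqref{mode} and summing over $n$ gives \eqref{linest}.
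\end{proof}

For $U=(u,v,\theta)\in\HH$ we put $F(U)=\mu\theta v_x$. Since $\hab\subset\lab\infty$, there is $c=c(\mu,b-a)$ such that
\begin{equation}\label{lip}
\|F(U)-F(W)\|_2\leq c\left(\nh U+\nh W\right)\nh{U-W},\qquad U,W\in\HH.
\end{equation}
Any solution of \eqref{eq} solves \eqref{lin} with $f=F(U)\in L^\infty(0,T;\lab2)$. So it belongs to $C([0,T];\HH)$ and obeys \eqref{linest} with this $f$.

\section{A priori estimates}\label{sec3}
In this section $(u,\theta)$ is any solution of \eqref{eq} on $[0,T]$ with $\theta_0\geq\tilde\theta>0$. No additional smoothness is assumed.

\subsection{An inequality for subsolutions}
We call $z\in X$ a \emph{subsolution} if, for almost every $t$,
\begin{equation}\label{sub}
\iab z_t\psi\,dx+\iab z_x\psi_x\,dx\leq\mu\iab zu_{tx}\psi\,dx\qquad\textrm{for all }0\leq\psi\in\hab.
\end{equation}

\begin{lem}\label{key}
Suppose that $|\mu|\,\|u_t(t)\|_2\leq M$ on $[0,T]$. If $z$ is a subsolution, then $w=\max\{z,0\}$ satisfies
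\[
\ddt\|w\|_2^2+\|w\|_\infty^2\leq K\|w\|_1^2\qquad\textrm{for almost every }t,
\]
where $K$ depends only on $M$ and $b-a$.
\end{lem}
\begin{proof}
By the chain rule, $\|w\|_2^2$ is absolutely continuous in time, with derivative $2\iab z_tw\,dx$. We take $\psi=2w$ in \eqref{sub} and integrate by parts, using that $u_t$ vanishes at $a$ and $b$. This gives
\[
\ddt\|w\|_2^2+2\|w_x\|_2^2\leq-4\mu\iab u_tww_x\,dx\leq4M\|w\|_\infty\|w_x\|_2\leq\|w_x\|_2^2+4M^2\|w\|_\infty^2.
\]
Let $0<r\leq b-a$. We average the inequality $w(x)\leq w(y)+r^{1/2}\|w_x\|_2$ over $y$ in a subinterval of length $r$ containing $x$, and obtain
\[
\|w\|_\infty\leq r^{1/2}\|w_x\|_2+r^{-1}\|w\|_1.
\]
With $r=\min\{b-a,(8M^2+2)^{-1}\}$ and $K=(8M^2+2)r^{-2}$, it follows that
\[
(4M^2+1)\|w\|_\infty^2\leq\|w_x\|_2^2+K\|w\|_1^2.
\]
Adding this to the first display proves the lemma.
\end{proof}

\subsection{Positivity of the temperature}
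\begin{prop}\label{pos}
There is $\hat\theta>0$ such that $\theta\geq\hat\theta$ on $[0,T]\times[a,b]$.
\end{prop}
\begin{proof}
Let $h\in X\cap C([0,T];\hab)$ be the weak solution of
\[
h_t-h_{xx}=\mu u_{tx},\qquad h_x=0\textrm{ at }a\textrm{ and }b,\qquad h(0,\cdot)=\log\tilde\theta.
\]
It is the temperature given by Lemma \ref{linlem} for the source $\mu u_{tx}$ and the data $(0,0,\log\tilde\theta)$. In particular $h$ is bounded, so $e^h\in X$. Testing the equation for $h$ with $e^h\psi$, where $0\leq\psi\in\hab$, yields
\[
\iab(e^h)_t\psi\,dx+\iab(e^h)_x\psi_x\,dx=\mu\iab e^hu_{tx}\psi\,dx-\iab h_x^2e^h\psi\,dx.
\]
The last integral is nonnegative. Subtracting \eqref{weak}, we see that $z=e^h-\theta$ is a subsolution, and $z(0)\leq0$.

We apply Lemma \ref{key} with $M=|\mu|\max_{[0,T]}\|u_t\|_2$, which is finite by Definition \ref{def}. For $w=\max\{z,0\}$ it gives $\ddt\|w\|_2^2\leq K(b-a)\|w\|_2^2$. Since $w(0)=0$, Gronwall's inequality shows that $w=0$. Hence $\theta\geq e^h\geq e^{\min h}=:\hat\theta$.
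\end{proof}

\subsection{The main estimate}
\begin{tw}\label{apriori}
There are constants $C_1$ and $C_2\geq0$, depending only on $\mu$, $b-a$ and $U_0$, such that
\[
\nh{U(t)}^2\leq C_1e^{C_2t},\qquad t\in[0,T].
\]
\end{tw}
\begin{proof}
Since $\theta>0$, Proposition \ref{energy} gives $\|\theta\|_1\leq E$ and $\|u_t\|_2^2\leq2E$. We apply Lemma \ref{key} again, now with $z=\theta$ and $M=|\mu|\sqrt{2E}$. Integration in time yields
\[
\int_0^t\|\theta\|_\infty^2\,ds\leq\|\theta_0\|_2^2+KE^2t.
\]
On the other hand, \eqref{linest} and \eqref{source} give
\[
\nh{U(t)}^2\leq\nh{U_0}^2+\int_0^t\left(\kappa+2\mu^2\|\theta\|_\infty^2\right)\nh U^2\,ds.
\]
By Gronwall's inequality, the claim holds with $C_1=\nh{U_0}^2\exp(2\mu^2\|\theta_0\|_2^2)$ and $C_2=\kappa+2\mu^2KE^2$.
\end{proof}

\section{Existence of solutions}\label{sec4}
We first solve \eqref{eq} for a short time that depends only on the size of the data.

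\begin{prop}\label{local}
For every $R>0$ there is $\delta>0$ such that \eqref{eq} has a solution on $[0,\delta]$ whenever $\nh{U_0}\leq R$.
\end{prop}
\begin{proof}
Choose $\delta$ with $e^{\kappa\delta}\leq2$ and $256c^2R^2\delta\leq1$, where $c$ is the constant in \eqref{lip}. Denote the norm of $C([0,\delta];\HH)$ by $\|\cdot\|$, and let $B$ be the closed ball of radius $2R$ about the origin in this space. For $W\in B$, let $\Phi(W)$ be the triple $(u,u_t,\theta)$ solving \eqref{lin} with data $U_0$ and source $f=F(W)$.

By \eqref{linest} and Gronwall's inequality, every solution of \eqref{lin} on $[0,\delta]$ satisfies $\|U\|^2\leq2\nh{U(0)}^2+4\int_0^\delta\|f\|_2^2\,dt$. Together with \eqref{lip} and $F(0)=0$, this gives, for $W,W'\in B$,
\begin{align*}
\|\Phi(W)\|^2&\leq2R^2+4\delta(4cR^2)^2\leq4R^2,\\
\|\Phi(W)-\Phi(W')\|^2&\leq4\delta(4cR)^2\|W-W'\|^2\leq\tfrac14\|W-W'\|^2.
\end{align*}
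Thus $\Phi$ is a contraction of $B$. Its fixed point solves \eqref{eq}.
\end{proof}

\begin{proof}[Proof of existence and positivity in Theorem \ref{main}]
Let $R^2=C_1e^{C_2T}$, with the constants of Theorem \ref{apriori}, and take $\delta$ from Proposition \ref{local}. As $\nh{U_0}\leq R$, there is a solution on $[0,\delta]$. Suppose that we have a solution on $[0,t_0]$ with $t_0<T$. Theorem \ref{apriori} gives $\nh{U(t_0)}\leq R$, so Proposition \ref{local} provides a solution on $[t_0,t_0+\delta]$ starting from $U(t_0)$. The functions $u$, $u_t$ and $\theta$ match at $t_0$, so the two pieces form a solution on $[0,t_0+\delta]$. After finitely many steps we have a solution on $[0,T]$. Its temperature has a positive lower bound by Proposition \ref{pos}.
\end{proof}

\section{Uniqueness of solutions}\label{sec5}
\begin{proof}[Proof of uniqueness in Theorem \ref{main}]
Let $U$ and $W$ be the triples of two solutions with the same data. Both are bounded in $\HH$. Their difference solves \eqref{lin} with zero data and $f=F(U)-F(W)$. By \eqref{linest} and \eqref{lip}, there is a constant $C$ such that
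\[
\nh{U(t)-W(t)}^2\leq C\int_0^t\nh{U-W}^2\,ds,\qquad t\in[0,T].
\]
Gronwall's inequality gives $U=W$.
\end{proof}

\section{Conclusions}
The proof of Theorem \ref{main} uses one nonlinear a priori inequality besides the conservation of energy, namely Lemma \ref{key}. All estimates are made on the solution itself, in the class of Definition \ref{def}. The argument also shows that $(u,u_t,\theta)$ is continuous with values in $\HH$, and that the constants in Theorem \ref{apriori} do not involve $\tilde\theta$.

As in \cite{BC}, the bounds obtained here may deteriorate as $T\to\infty$. Bounds uniform in time and convergence to equilibrium are not part of Theorem \ref{main}; for these we refer to \cite{BF,BC2}.

\begin{thebibliography}{99}
\bibitem{BC} P.~M. Bies, T. Cie\'slak, \emph{Global-in-time regular unique solutions with positive temperature to one-dimensional thermoelasticity}, SIAM J. Math. Anal. 55 (2023), 7024--7038; arXiv:2303.12522.

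\bibitem{BC2} P.~M. Bies, T. Cie\'slak, \emph{Exponential stabilization and spatial sign changes in one-dimensional thermoelasticity}, arXiv:2612.28534.

\bibitem{BF} P.~M. Bies, M. Fuest, \emph{Global regular solutions and their large-time behaviour in one-dimensional thermoelasticity with temperature-dependent heat conductivity and nonlinear thermal stress}, arXiv:2612.16955.

\bibitem{CGM} T. Cie\'slak, M. Gali\'c, B. Muha, \emph{A model in one-dimensional thermoelasticity}, arXiv:2003.03806.

\bibitem{DH} C.~M. Dafermos, L. Hsiao, \emph{Development of singularities in solutions of the equations of nonlinear thermoelasticity}, Quart. Appl. Math. 44 (1986), 463--474.

\bibitem{segal} I. Segal, \emph{Non-linear semi-groups}, Ann. of Math. 78 (1963), 339--364.

\bibitem{slemrod} M. Slemrod, \emph{Global existence, uniqueness, and asymptotic stability of classical smooth solutions in one-dimensional non-linear thermoelasticity}, Arch. Rational Mech. Anal. 76 (1981), 97--133.

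\bibitem{W1} M. Winkler, \emph{Rough solutions in one-dimensional nonlinear thermoelasticity}, Calc. Var. Partial Differential Equations 65, Art. 1, doi:10.1007/s00526-025-03170-8.

\bibitem{W2} M. Winkler, \emph{A simple model for one-dimensional nonlinear thermoelasticity: Well-posedness in rough-data frameworks}, arXiv:2602.05963.
\end{thebibliography}

\end{document}
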